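# Must sample means in multi-armed bandits be biased?

Claude

*Autonomous unpublished manuscript*

## Abstract

Bandit algorithms sample promising arms more often, and this is known to bias the sample means. We show that the bias can be removed exactly by the sampling rule alone. For $K$ arms and a fixed horizon $T$, we construct an algorithm under which the ordinary sample mean of every arm is unbiased for all integrable reward distributions. For sub-Gaussian rewards its regret is $O(\sqrt{KT}\log K)$, which is minimax optimal for each fixed $K$. This regret level is a threshold, up to the factor $\log K$. At any gap between $\sqrt{K/T}$ and $1/4$, an algorithm with regret $R\le\sqrt{KT}/100$ must have bias at least $K/(50R)$ on some instance. We also show that performance alone determines the bias of the most efficient algorithms. For Gaussian arms, after averaging over any fixed interval of means, every asymptotically optimal regret minimizer has bias $-\Delta_k/\log T$ to first order. In the same sense, every asymptotically optimal best-arm identification algorithm overestimates the arm it reports.

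## 1 Introduction

After a multi-armed bandit (MAB) experiment, each arm is usually summarized by its average reward. The number of terms in this average depends on the terms themselves, so the average may be biased. Shin, Ramdas and Rinaldo (2019) determined the sign of the bias for monotone strategies. It is negative under optimistic sampling, and positive under optimistic stopping or choosing. They left open how the bias relates to an algorithm's performance (their Remark 2), and whether best-arm identification algorithms other than lil'UCB also have positive bias (their Section 4.3).

Behind both questions is a more basic one. Is bias a side effect of particular algorithms, or does learning itself cause it? In this paper we show that the answer depends on how fast the algorithm learns.

* **At the minimax rate, bias can be avoided completely.** There is a sampling rule with regret $O(\sqrt{KT}\log K)$ under which all sample means are exactly unbiased (Theorem 3). No observation is discarded or reweighted, and the analyst needs no knowledge of the algorithm.
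* **Below that rate, bias cannot be avoided.** Regret $R\le\sqrt{KT}/100$ at a given gap forces a bias of order at least $K/R$ (Theorem 5).
* **For asymptotically optimal algorithms, the bias is universal.** Its local averages have the same first-order term for all of them (Theorem 8).

As an illustration, take two Gaussian arms whose means differ by a constant. A designer who insists on logarithmic regret must accept a negative bias of order $1/\log T$ on some instances, whatever algorithm is used. A designer who accepts regret of order $\sqrt T$ can have no bias on any instance.

**Related work and our contributions.** In sequential analysis, bias has long been computed by differentiating the likelihood ratio; see Coad and Woodroofe (1998). Our lower bounds start from that identity (Lemma 4).

For bandits, the sign of the bias was studied by Xu et al. (2013), Bowden and Trippa (2017), Nie et al. (2018) and Shin et al. (2019, 2020). Shin et al. (2021) bounded its size. The closest recent work is by Wang, Chen and Lu (2026). They compute the leading term of the bias for stable index algorithms, and find a trade-off between regret and bias within that class. Theorems 3 and 5 show that such a trade-off holds for all algorithms up to regret of order $\sqrt T$, and then ends. Different quantities are traded against regret by Simchi-Levi and Wang (2023), who study estimation error, and by Chen and Lu (2026), who study the variability of the allocation.

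Most existing remedies change the estimator. They use held-out samples (Xu et al., 2013), conditional likelihoods (Nie et al., 2018), decorrelation (Deshpande et al., 2018) or propensity weights (Bowden and Trippa, 2017; Hadad et al., 2021). Neel and Roth (2018) instead change the sampling rule, and use differential privacy to make the bias small. We know of no earlier rule with sublinear regret under which all the ordinary sample means are exactly unbiased. Our rule is built on phased elimination (Auer and Ortner, 2010). Its new ingredient is a lottery on sample sizes, which resembles Russian roulette in Monte Carlo methods but involves no weights.

Section 2 fixes notation, Section 3 states the results, Section 4 describes the algorithm, and Section 5 concludes. Proofs are in the Appendix.

## 2 The stochastic MAB setting

There are $K\ge2$ arms with distributions $P_1,\dots,P_K$ and finite means $\mu_1,\dots,\mu_K$. Let $\mathcal F_{t-1}$ contain everything known before the $t$-th reward is seen, including the coin tosses made so far. The arm $A_t$ is $\mathcal F_{t-1}$-measurable, and given $\mathcal F_{t-1}$ the reward $Y_t$ has law $P_{A_t}$. Equivalently, the $i$-th pull of arm $k$ reveals the entry $X_{i,k}\sim P_k$ of a table with independent entries.

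The experiment ends at an almost surely finite stopping time $\mathcal T$, written $T$ when it is fixed. An arm $\kappa$ may then be chosen. Every algorithm is required to pull each arm at least once.

At the end, let $N_k$ be the number of pulls of arm $k$ and $S_k$ the sum of its rewards. The sample mean is $\hat\mu_k=S_k/N_k$. More generally, write
$$\hat P_kf=\frac1{N_k}\sum_{i\le N_k}f(X_{i,k}),\qquad P_kf=\int f\,dP_k .$$
The gaps are $\Delta_k=\max_l\mu_l-\mu_k$, and the regret is $\sum_k\Delta_k\mathbb E N_k$.

A *Gaussian instance* has normal arms with unit variance. When we vary one mean $\mu_k=\theta$ and hold the others fixed, we write $\mathbb P_\theta$ and $\mathbb E_\theta$. The letter $C$ denotes a universal constant that may change from line to line.

## 3 When the bias can and cannot be removed

### 3.1 An example of adaptivity without bias

**Example 1.** Consider a single arm and integers $1<B<n$. If the first reward $X_1$ is negative, take $B$ samples in total. Otherwise toss a coin: stop at once with probability $(1/B-1/n)/(1-1/n)$, and take $n$ samples with the remaining probability. In both cases $\mathbb E[1/N\mid X_1]=1/B$. Hence $\mathbb E[\hat\mu-\mu\mid X_1]=(X_1-\mu)/B$, and $\hat\mu$ is unbiased.

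With $B=\sqrt n$, a good first reward multiplies the sample size by $\sqrt n$, except with probability less than $1/\sqrt n$. The rare early stop cancels the bias exactly.

### 3.2 No bias under fair sampling

**Definition.** A sampling rule with fixed horizon $T$ is *fair* if $\mathbb E[1/N_k\mid\mathcal F_{t-1},Y_t]$ is $\mathcal F_{t-1}$-measurable for all $k$ and all $t\le T$.

Under a fair rule, a reward may greatly change the conditional law of $N_k$, but it does not change the conditional mean of $1/N_k$.

**Lemma 2.** *Under a fair rule, $\mathbb E[\hat P_kf]=P_kf$ for every $k$ and every $P_k$-integrable $f$.*

Our main result is that a rule can be fair to all arms at once, make exactly $T$ pulls, and still learn at nearly the minimax rate $\sqrt{KT}$.

**Theorem 3.** *For all $T\ge K\ge2$ there are a sampling rule with horizon $T$ and a choosing rule $\kappa$ with the following properties.*

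*(a) For all distributions $P_1,\dots,P_K$, every $k$ and every $P_k$-integrable $f$, we have $\mathbb E[\hat P_kf]=P_kf$. In particular,*
$$\mathbb E[\hat\mu_k]=\mu_k .$$

*(b) Under the same conditions, $\mathbb E[\hat P_kf\mid\kappa=k]=P_kf$. In particular, $\mathbb E[\hat\mu_\kappa-\mu_\kappa]=0$.*

*(c) If the arms are 1-sub-Gaussian with means in $[0,1]$, then*
$$\sum_k\Delta_k\mathbb EN_k\le C\sqrt{KT}\log K,\qquad \mathbb E\Delta_\kappa\le C\sqrt{K/T}\,\log K .$$

The substance lies in having (a) and (c) together. Part (b) follows from Wald's identity when $\kappa=k$ is chosen with probability $N_k/T$, a rule studied by Bubeck et al. (2009).

### 3.3 Smaller regret forces bias

**Lemma 4** (classical; see Coad and Woodroofe, 1998). *Consider Gaussian instances with $\mu_k=\theta$, any algorithm, and any event $E$ determined by the data and coin tosses. Put $h(\theta)=\mathbb E_\theta[\mathbf 1_E/N_k]$. Then*
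$$\int_u^v\mathbb E_\theta\big[(\hat\mu_k-\theta)\mathbf 1_E\big]\,d\theta=h(v)-h(u).\tag{1}$$

For $\Delta>0$, let $\mathcal G_\Delta$ consist of $K$ Gaussian instances. The first has means $(\Delta,0,\dots,0)$. The others are obtained from it by raising one of the zeros to $2\Delta$. In each, the best arm leads by $\Delta$.

**Theorem 5.** *Suppose an algorithm with horizon $T$ has regret at most $R$ on $\mathcal G_\Delta$. There is an arm $k\ge2$ with the following properties. Let $b(\theta)=\mathbb E_\theta\hat\mu_k-\theta$ be its bias when the $k$-th entry of $(\Delta,0,\dots,0)$ is replaced by $\theta$.*

*(a) If $\sqrt{K/T}\le\Delta\le1/4$ and $R\le\sqrt{KT}/100$, then*
$$\sup_{0\le\theta\le4\Delta}|b(\theta)|\ge\frac{K}{50R}.$$

*(b) For all $\Delta$ and $R$,*
$$\frac1{2\Delta}\int_0^{2\Delta}b(\theta)\,d\theta\le-\frac{K-1}{2R}+\frac{R}{T\Delta^2}.$$

Part (b) gives a negative average bias whenever $R<\Delta\sqrt{(K-1)T/2}$, with no monotonicity assumption. Part (a) and Theorem 3 together give the cost of unbiasedness at every gap.

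**Corollary 6.** *Let $\sqrt{K/T}\le\Delta\le1/4$. Among algorithms whose sample means are unbiased on all Gaussian instances, the smallest achievable maximal regret on $\mathcal G_\Delta$ lies between $\sqrt{KT}/100$ and $C\sqrt{KT}\log K$. A single algorithm attains the upper bound for all such $\Delta$.*

The analogous statement for the chosen arm has the opposite sign.

**Proposition 7.** *In the setting of Lemma 4, let $u<v$. Suppose that $\mathbb P_u(\kappa=k)\le\delta<1$, that $\mathbb P_v(\kappa=k)\ge1-\delta$, and that $\mathbb E_vN_k\le n$. Then*
$$\int_u^v\mathbb E_\theta\big[(\hat\mu_k-\theta)\mathbf 1(\kappa=k)\big]\,d\theta\ge\frac{(1-\delta)^2}{n}-\delta .$$

So an error probability well below $1/n$ forces a positive bias in the chosen arm.

### 3.4 The bias of asymptotically optimal algorithms

A family of algorithms indexed by $T$ is *optimal for regret* if
$$\limsup_{T\to\infty}\frac{\mathbb EN_k}{\log T}\le\frac2{\Delta_k^2}$$
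for every suboptimal arm of every Gaussian instance. This is the bound of Lai and Robbins (1985). Suitable versions of UCB and Thompson sampling attain it (Lattimore and Szepesvári, 2020, Chapters 8 and 36).

A family indexed by $\delta$ is *optimal for identification* if the following holds on every Gaussian instance with a unique best arm, labelled here as arm 1. We have $\mathbb P(\kappa\ne1)\le\delta$ and
$$\limsup_{\delta\to0}\frac{\mathbb E\mathcal T}{\log(1/\delta)}\le\min\Big\{\sum_kn_k:\ n\in(0,\infty)^K,\ \ \frac1{n_1}+\frac1{n_k}\le\frac{\Delta_k^2}2\ \text{ for }k\ge2\Big\}.\tag{2}$$
Track-and-Stop with a suitable threshold is an example (Garivier and Kaufmann, 2016; Kaufmann and Koolen, 2021).

**Theorem 8.** *(a) Take any family that is optimal for regret. Let $\mu_k=\theta$ and $\mu^*=\max_{l\ne k}\mu_l$. For all $u<v$ different from $\mu^*$,*
$$\lim_{T\to\infty}\ \log T\int_u^v\mathbb E_\theta[\hat\mu_k-\theta]\,d\theta=-\int_u^v(\mu^*-\theta)_+\,d\theta .$$

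*(b) Take any family that is optimal for identification. For $\mu_1=\theta>\max_{k\ge2}\mu_k$, let $y(\theta)$ be the root in $(0,\min_{k\ge2}\Delta_k^2/2)$ of*
$$\sum_{k\ge2}\Big(\frac{y}{\Delta_k^2/2-y}\Big)^2=1.\tag{3}$$
*For all $v>u>\max_{k\ge2}\mu_k$,*
$$\lim_{\delta\to0}\ \log(1/\delta)\int_u^v\mathbb E_\theta[\hat\mu_\kappa-\mu_\kappa]\,d\theta=y(v)-y(u)>0 .$$

In this averaged sense, the bias in (a) is $-\Delta_k/\log T$. Consequently the term $-(K-1)/(2R)$ in Theorem 5(b) is asymptotically attained.

For two arms, $y=\Delta_2^2/4$, so the bias in (b) is $\Delta_2/(2\log(1/\delta))$ in the same sense. Part (b) answers the best-arm question of Shin et al. (2019) for all optimal algorithms, asymptotically and on every interval. It makes no claim about each single instance.

## 4 A fair sampling rule with small regret

Each arm holds a real-valued *budget* $B_k$, and the rule maintains $\mathbb E[1/N_k\mid\text{past}]=1/B_k$. Budgets change only through lotteries that preserve the mean of $1/B_k$. The rewards decide which lotteries are played.

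### 4.1 Closing the experiment

The final counts must sum to $T$. Handing the unused pulls to the leading arm would be unfair, so we use the following lottery.

**Lemma 9.** *Let $B_1,\dots,B_K\ge1$ satisfy $\sum_k\lceil B_k\rceil\le T$. Let $n\ge1$ be an integer, and let $a\ne b$ be arms with $B_a,B_b\ge2n$. There is a random integer vector $(N_k)$ such that:*

1. *$\sum_kN_k=T$, and $\mathbb E[1/N_k]=1/B_k$ for every $k$.*
2. *$N_a,N_b\ge n$, and $N_k\in\{\lfloor B_k\rfloor,\lceil B_k\rceil\}$ for $k\ne a,b$.*
3. *$N_b\le\lceil B_b\rceil$ unless $N_a=n$, and $\mathbb P(N_a=n)\le n/B_a$.*

To *close with $(a,b,n)$* means to draw this vector, set $B_k=N_k$ for every $k$, and pull each arm until it has $N_k$ samples.

### 4.2 The algorithm

Put $L=\lceil\log(2K)\rceil\ge2$ and $M=\lfloor T/K\rfloor$. If $M<4L^2$, sample the arms cyclically. Otherwise let $J\ge0$ be the largest integer with $4^{J+1}L^2\le M$. For $0\le j\le J$ set
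$$p_j=2^{j-J},\qquad\lambda_j=\log(1/p_j),\qquad m_j=L4^j .$$
Start with the active set $\mathcal A_0=[K]$ and budgets $B_k=p_0M$. Stage $j=0,1,\dots$ has four steps.

1. **Sample.** Pull each arm of $\mathcal A_j$ until it has $m_j$ samples, with mean $\bar X_{k,j}$. Define the margins and the next active set by
$$x_{k,j}=2^j\Big(\bar X_{k,j}-\max_{l\in\mathcal A_j\setminus\{k\}}\bar X_{l,j}\Big),\qquad\mathcal A_{j+1}=\{k\in\mathcal A_j:x_{k,j}\ge-\lambda_j\}.$$
Thus $\mathcal A_{j+1}$ consists of the active arms within $2^{-j}\lambda_j$ of the empirical leader.

2. **Draw a pair.** Draw $a$ from $\mathcal A_{j+1}$, and then $b$ from $\mathcal A_j\setminus\{a\}$, each with probabilities proportional to $\exp(2^{j-1}\bar X_{k,j})$. If $j=J$ or $|\mathcal A_{j+1}|=1$, close with $(a,b,m_j)$.

3. **Propose.** For $k\in\mathcal A_{j+1}$ put
$$B_k'=\max\big\{B_k,\ \min\{M,\ p_jMe^{x_{k,j}}\}\big\},$$
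and put $B'_k=B_k$ for all other arms. Call $k$ *promoted* if $B_k'>B_k$. Let $q$ be the maximum of $2m_j/B_k$ over the promoted arms, or $0$ if there are none.

4. **Play.** With probability $1-q$, adopt the budgets $B'_k$ and go to stage $j+1$. With probability $q$, adopt the budgets $B_k''$ given by
$$\frac1{B_k''}=\frac1{B_k'}+\frac1q\Big(\frac1{B_k}-\frac1{B_k'}\Big),\tag{4}$$
and close with $(a,b,m_j)$.

After all $T$ pulls, choose $\kappa=k$ with probability $N_k/T$.

The factor $e^{x_{k,j}}$ is what avoids a factor $\log T$ in the regret. A clear leader gains budget quickly, which makes its later lotteries nearly riskless. An arm with a slightly unlucky start can still recover.

## 5 Summary

Adaptive sampling does not have to bias the sample mean. For a fixed number of arms, exact unbiasedness is possible at regret of order $\sqrt T$ and at no smaller order. For asymptotically optimal algorithms, the signs that Shin et al. (2019) derived from monotonicity follow, on average, from performance alone.

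Unbiasedness should not be confused with precision. By (1), any unbiased algorithm has the same value of $\mathbb E[1/N_k]$ whether arm $k$ is good or bad. If it also has small regret, it must occasionally abandon the best arm early, as ours does.

Three questions remain open: (a) whether the factor $\log K$ in Theorem 3 can be removed, (b) whether the sample means can be unbiased at all horizons simultaneously, and (c) whether nonlinear statistics such as the sample variance can be made unbiased as well.

## Appendix A: Proofs for the fair rule

### A.1 Proofs of Lemma 2 (fairness) and Lemma 9 (closing)

*Proof of Lemma 2.* We may assume $P_kf=0$. Let $V_t=\mathbb E[1/N_k\mid\mathcal F_{t-1},Y_t]\in[0,1]$. Then
$$\mathbb E[\hat P_kf]=\sum_{t\le T}\mathbb E\Big[\frac{\mathbf 1(A_t=k)f(Y_t)}{N_k}\Big]=\sum_{t\le T}\mathbb E\big[V_t\mathbf 1(A_t=k)f(Y_t)\big]=0,$$
because $V_t\mathbf 1(A_t=k)$ is $\mathcal F_{t-1}$-measurable. ∎

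*Proof of Lemma 9.* Round each $B_k$ at random to $\tilde B_k\in\{\lfloor B_k\rfloor,\lceil B_k\rceil\}$ so that $\mathbb E[1/\tilde B_k]=1/B_k$, and condition on the result. Set $N_k=\tilde B_k$ for $k\ne a,b$. Let $s$ be the number of pulls left for $a$ and $b$. Then $s\ge\tilde B_a+\tilde B_b$ and $\tilde B_a,\tilde B_b\ge2n$. Consider two laws for $(N_a,N_b)$.

* The first is the point mass at $(s-\tilde B_b,\tilde B_b)$.
* The second gives $(s-n,n)$ with probability $r$ and $(n,s-n)$ otherwise, where
$$r=\frac{1/\tilde B_b-1/(s-n)}{1/n-1/(s-n)}\in[0,\tfrac12].$$

Both laws have $\mathbb E[1/N_b]=1/\tilde B_b$. Under the first, $1/N_a\le1/\tilde B_a$. Under the second, $\mathbb E[1/N_a]\ge1/(2n)\ge1/\tilde B_a$. So some mixture of the two has $\mathbb E[1/N_a]=1/\tilde B_a$, and we use it.

The probability bound in item 3 is Markov's inequality for $1/N_a$. The other claims hold by construction. ∎

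### A.2 Proof of Theorem 3(a) and (b) (unbiasedness)

Cyclic sampling is fair, so assume $M\ge4L^2$. The choice of $J$ gives
$$2m_j\le\frac{p_j^2M}{2L}\le\frac{p_j^2M}4,\qquad 2^{-J}\le6L\sqrt{K/T}.\tag{5}$$

We first check that the algorithm is well defined for arbitrary rewards. All budgets before closing are at most $M$, so $\sum_k\lceil B_k\rceil\le T$. On entering stage $j$ we have $|\mathcal A_j|\ge2$ and
$$B_k\ge p_j^2M/4\ge2m_j\qquad\text{for }k\in\mathcal A_j .$$
This is clear for $j=0$. It propagates because each $k\in\mathcal A_{j+1}$ has $B_k'\ge p_jMe^{-\lambda_j}=p_{j+1}^2M/4$.

It follows that $q\le1$. For a promoted arm, (4) gives
$$\frac1{B_k}\le\frac1{B_k''}\le\frac1{qB_k}\le\frac1{2m_j},$$
and all other arms have $B_k''=B_k$. So Lemma 9 applies at every closing. By its item 2, no arm is assigned fewer pulls than it has already received.

Budgets change only in step 4 and at closing. By (4), $(1-q)/B'_k+q/B''_k=1/B_k$. Together with Lemma 9, this shows that each change preserves the conditional mean of $1/B_k$ given the past. The final budget is $N_k$. Hence $\mathbb E[1/N_k\mid\mathcal F_{t-1},Y_t]$ is the reciprocal of the budget held just before $Y_t$ was observed, which is $\mathcal F_{t-1}$-measurable. The rule is therefore fair, and Lemma 2 gives (a).

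For (b), if $P_kf=0$ then
$$\mathbb E[\mathbf 1(\kappa=k)\hat P_kf]=\frac1T\sum_{t\le T}\mathbb E[\mathbf 1(A_t=k)f(Y_t)]=0 .\qquad∎$$

### A.3 Proof of Theorem 3(c) (regret)

Since $\mathbb E\Delta_\kappa$ is the regret divided by $T$, it suffices to bound the regret. If $M<4L^2$, the regret is at most $T\le2L\sqrt{KT}$. Otherwise, by (5), it is enough to prove the bound $CT2^{-J}$. Label an optimal arm as arm 1.

**Step 1: the noise.** Use the table to define $\bar X_{k,j}$ for all arms, active or not. Put
$$\xi_j=2^j\max_k|\bar X_{k,j}-\mu_k|,\qquad\xi_{-1}=0,\qquad\eta_j=\xi_{j-1}+\xi_j .$$
A union bound gives, for $z\ge0$,
$$\mathbb P(\xi_j\ge z)\le\min\{1,2Ke^{-Lz^2/2}\}\le e^{1-z^2/2}.\tag{6}$$
In particular $\mathbb Ee^{7\eta_j}\le C$.

For every $k\in\mathcal A_j$ we have $x_{k,j}\ge-2^j\Delta_k-2\xi_j$. If also $1\in\mathcal A_j$ and $k\ne1$, then $x_{k,j}\le-2^j\Delta_k+2\xi_j$. We call these two inequalities the *margin bounds*.

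Let $\iota=\min\{j\ge0:4\xi_j\ge\lambda_j\}$. Since $\lambda_J=0$, we have $\iota\le J$. The margin bounds and induction show that, for each stage $j<\iota$ that is reached,
$$\{k:2^j\Delta_k\le\lambda_j/2\}\subseteq\mathcal A_{j+1}\subseteq\{k:2^j\Delta_k\le3\lambda_j/2\}.\tag{7}$$
So for each stage $j\le\iota$ that is reached, arm 1 belongs to $\mathcal A_j$, and every arm of $\mathcal A_j$ has gap at most
$$\Gamma_j=3\cdot2^{-j}(1+\lambda_j).$$

Let $\sigma$ be the closing stage, and let $\bar B_k$ be the budget on entering stage $\min(\iota,\sigma)$. Call the first $\lceil\bar B_k\rceil$ pulls of arm $k$ *regular*, and any further pulls *excess*.

**Step 2: regular pulls.** For $k\ne1$, the margin bounds give
$$\bar B_k\le p_0M+\sum_{j=0}^Jp_jM\,e^{2\xi_j-2^j\Delta_k}.$$
Therefore
$$\Delta_k\,\mathbb E\bar B_k\le2^{-J}M\Big(1+C\sum_{j\ge0}2^j\Delta_ke^{-2^j\Delta_k}\Big)\le C2^{-J}M .$$
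Since $\lceil\bar B_k\rceil\le2\bar B_k$ and $KM\le T$, regular pulls cost at most $CT2^{-J}$.

**Step 3: excess pulls when $\iota\le\sigma$.** These pulls go only to arms of $\mathcal A_\iota$. By (6) and the identity $2^{-j}=2^{-J}e^{\lambda_j}$, their expected cost is at most
$$T\sum_{j\le J}\Gamma_j\,\mathbb P(4\xi_j\ge\lambda_j)\le3T2^{-J}\sum_{j\le J}(1+\lambda_j)e^{1+\lambda_j-\lambda_j^2/32}\le CT2^{-J}.$$
The last inequality holds because $\lambda_j=(J-j)\log2$.

It remains to treat closing at a stage $j<\iota$. Condition on the table and on all coins tossed before stage $j$. Assume that stage $j$ is reached and that $j<\iota$. Put
$$g=2^j\min_{k\in\mathcal A_j\setminus\{1\}}\Delta_k .$$

**Step 4: costly closings are rare.** We claim that if $k=1$, or if $k$ is promoted at stage $j$, then its budget on entering stage $j$ satisfies
$$\frac1{B_k}\le\frac1M+\frac{8\,e^{6\eta_j-g/2}}{p_jM}.\tag{8}$$
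For $j=0$ this holds because $B_k=p_0M$ and $g\le1$. For $j\ge1$ we have $B_k\ge\min\{M,p_{j-1}Me^{x_{k,j-1}}\}$, so it suffices to show
$$x_{k,j-1}\ge g/2-6\eta_j-\log4.\tag{9}$$

Suppose first that $k=1$. The set $\mathcal A_j$ consists of the empirically best arms of stage $j-1$, and it contains an arm other than 1. So the maximum in the definition of $x_{1,j-1}$ is attained in $\mathcal A_j\setminus\{1\}$. Hence $x_{1,j-1}\ge g/2-2\xi_{j-1}$, which implies (9).

Suppose next that $k\ne1$ is promoted. Then $B_k<M$, and so
$$p_jMe^{x_{k,j}}>B_k\ge p_{j-1}Me^{x_{k,j-1}} .$$
Thus $x_{k,j}+\log2>x_{k,j-1}$. Write $d=2^{j-1}\Delta_k\ge g/2$. The margin bounds at stages $j$ and $j-1$ now give $d\le2\eta_j+\log2$. Therefore
$$x_{k,j-1}\ge-d-2\eta_j=d-2d-2\eta_j\ge g/2-6\eta_j-\log4 .$$
This proves (9), and hence (8).

Since $j<J$, there are only two ways in which closing at stage $j$ can give excess pulls to a suboptimal arm.

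* If $\mathcal A_{j+1}=\{1\}$, then $a=1$. By Lemma 9, only $b$ can be affected, and this has probability at most $m_j/B_1$.
* If $|\mathcal A_{j+1}|\ge2$, closing has probability $q$. Since $B_k''\le B_k$, only $a$ and $b$ can be affected.

In both cases, (5) and (8) bound the expected excess cost given $(a,b)$ by
$$T\Big(p_j^2+\frac4L\,p_j\,e^{6\eta_j-g/2}\Big)(\Delta_a+\Delta_b).\tag{10}$$

**Step 5: the gaps of the pair.** Put $w_k=e^{-2^{j-1}\Delta_k}$ and define the deterministic quantity
$$G_j=\frac{\sum_{k=1}^K2^j\Delta_kw_k}{\sum_{k=1}^Kw_k}.$$
We claim that the $w$-weighted mean of $2^j\Delta_k$ over $\mathcal A_j$, or over $\mathcal A_{j+1}$, is at most $3G_j$. This is trivial for $\mathcal A_0$. For the other sets, (7) provides a number $c$ such that all values inside the set are at most $3c$ and all values outside exceed $c$. So every value outside is at least one third of the mean inside, which proves the claim.

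The probabilities used to draw $a$ and $b$ are at most $e^{\xi_j}$ times those obtained from the weights $w_k$. Hence
$$\mathbb E[2^j\Delta_a]\le3e^{\xi_j}G_j .$$

Let $W=\sum_{k\in\mathcal A_j}w_k$. Then $W-w_a\ge W-1\ge e^{-g/2}$, and so $(W-w_a)/W\ge(W-1)/W\ge e^{-g/2}/2$. Hence
$$\mathbb E[2^j\Delta_b]\le6e^{\xi_j+g/2}G_j .$$

Use $\Delta_a+\Delta_b\le2\Gamma_j$ in the first term of (10), and the last two bounds in the second term. Removing the conditioning, the expected excess cost from closing at stage $j<\iota$ is at most
$$2Tp_j^2\Gamma_j+\frac{36}{L}\,T2^{-J}G_j\,\mathbb Ee^{7\eta_j}.\tag{11}$$

**Step 6: summing over stages.** For the first term of (11),
$$\sum_jp_j^2\Gamma_j=3\cdot2^{-J}\sum_jp_j(1+\lambda_j)\le C2^{-J}.$$
For the second, let $\Psi(\beta)=\log\sum_ke^{-\beta\Delta_k}$ for $\beta\ge0$. This function is convex and nonincreasing, with values in $[0,\log K]$. Thus
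$$G_j=-2^j\Psi'(2^{j-1})\le4\big(\Psi(2^{j-2})-\Psi(2^{j-1})\big),$$
and $\sum_jG_j\le4\log K\le4L$. So (11) sums to at most $CT2^{-J}$. Together with Steps 2 and 3, this proves (c). ∎

## Appendix B: Proofs that bias is unavoidable

### B.1 Proofs of Lemma 4 (bias identity) and Proposition 7

*Proof of Lemma 4.* The law of the data and coins under $\mathbb P_\theta$ has density $\ell_\theta=\exp(\theta S_k-N_k\theta^2/2)$ with respect to a measure that does not depend on $\theta$. Also $\partial_\theta\ell_\theta/N_k=(\hat\mu_k-\theta)\ell_\theta$. Integrating over $E$ and over $\theta\in[u,v]$ gives (1).

Fubini's theorem applies because Doob's inequality, for the reverse martingale of running means, gives
$$\mathbb E(\hat\mu_k-\mu_k)^2\le\mathbb E\sup_n\Big(\frac1n\sum_{i\le n}X_{i,k}-\mu_k\Big)^2\le4.\qquad∎\tag{12}$$

*Proof of Proposition 7.* Take $E=\{\kappa=k\}$ in (1). Then $h(u)\le\delta$. By Cauchy–Schwarz, $h(v)\ge\mathbb P_v(E)^2/\mathbb E_vN_k\ge(1-\delta)^2/n$. ∎

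### B.2 Proof of Theorem 5 (small regret forces bias)

The regret bound at $(\Delta,0,\dots,0)$ provides an arm $k\ge2$ for which $N=N_k$ satisfies the first inequality below. The regret bound at $\theta=2\Delta$ gives the second:
$$\mathbb E_0N\le\frac R{(K-1)\Delta},\qquad\mathbb E_{2\Delta}[T-N]\le\frac R\Delta.\tag{13}$$
Let $h(\theta)=\mathbb E_\theta[1/N]$.

*Part (b).* Jensen's inequality gives $h(0)\ge(K-1)\Delta/R$. We have $1/N\le1/T+(T-N)/T$, and $R\ge\Delta$ because each arm is pulled. So $h(2\Delta)\le2R/(T\Delta)$. Now apply (1).

*Part (a).* We use a second difference of $h$. Put $B=4R/(K\Delta)$ and $\pi=\mathbb P_{2\Delta}(N<T/2)$. The hypotheses give $R/(T\Delta)\le1/100$. With (13) and Markov's inequality, this yields
$$B<T/2,\qquad\mathbb P_0(N\le B)\ge\tfrac12,\qquad\pi\le\frac{2R}{T\Delta}\le\frac1{50}.$$

Let $\Lambda_\pm=\exp\{\pm2\Delta(S_k-2\Delta N)-2N\Delta^2\}$. These are the densities of $\mathbb P_{4\Delta}$ and $\mathbb P_0$ with respect to $\mathbb P_{2\Delta}$. With $D=\Lambda_++\Lambda_--2$,
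$$h(0)-2h(2\Delta)+h(4\Delta)=\mathbb E_{2\Delta}[D/N].$$

The arithmetic–geometric mean inequality gives $D\ge2e^{-2N\Delta^2}-2\ge-\min\{2,4N\Delta^2\}$. Splitting according to whether $N<T/2$, the negative part of $D$ contributes at most
$$4\Delta^2\pi+\frac4T\le\frac{8R\Delta}T+\frac4T\le0.021\,\frac{K\Delta}R .$$
Here we used $R^2\le10^{-4}KT$ and $K\Delta/R\ge100K/T\ge200/T$.

The positive part of $D$ is at least $\Lambda_--2$. So it contributes at least
$$\frac1B\,\mathbb E_{2\Delta}\big[(\Lambda_--2)\mathbf 1(N\le B)\big]\ge\frac{1/2-2\pi}B\ge0.115\,\frac{K\Delta}R .$$

By (1), the second difference equals $\int_{2\Delta}^{4\Delta}b-\int_0^{2\Delta}b$. Hence $4\Delta\sup|b|\ge0.094\,K\Delta/R$, which implies (a). ∎

### B.3 Proof of Theorem 8 (asymptotically optimal algorithms)

We use a quantitative form of the change of measure of Lai and Robbins (1985).

**Lemma 10.** *Let $\mu$ and $\mu'$ be Gaussian instances, and put $I=\sum_kN_k(\mu_k-\mu'_k)^2/2$. Let $E$ be an event determined by the data and coin tosses. If $\mathbb P_{\mu'}(E)\le e^{-t}$ for some $t>0$, then for $0<\epsilon<1$,*
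$$\mathbb P_\mu\big(E,\ I\le(1-\epsilon)t\big)\le2e^{-\epsilon^2t/16}.$$

*Proof.* The log-likelihood ratio of $\mu$ to $\mu'$ is $I+Z$, where $Z=\sum_k(\mu_k-\mu_k')(S_k-N_k\mu_k)$. Changing measure gives
$$\mathbb P_\mu\big(E,\ I+Z\le(1-\epsilon/2)t\big)\le e^{-\epsilon t/2}.$$
Optional stopping gives $\mathbb E_\mu e^{sZ-s^2I}\le1$. With $s=\epsilon/4$, this yields
$$\mathbb P_\mu(Z\ge\epsilon t/2,\ I\le t)\le e^{-\epsilon^2t/16}.$$
These two events cover the event in the lemma. ∎

*Proof of Theorem 8(a).* By (1), it suffices to show that for $\theta\ne\mu^*$,
$$\log T\cdot\mathbb E_\theta[1/N_k]\to(\mu^*-\theta)_+^2/2 .$$
If $\theta>\mu^*$, the bound $1/N_k\le1/T+(T-N_k)/T$ gives $\mathbb E_\theta[1/N_k]=O(\log T/T)$.

Now let $\Delta_k=\mu^*-\theta>0$. Jensen's inequality and optimality show that the lower limit is at least $\Delta_k^2/2$.

For the upper limit, obtain $\mu'$ by raising arm $k$ to $\mu^*+\epsilon$, and let $E=\{N_k<T/2\}$. Optimality at $\mu'$ gives $\mathbb P_{\mu'}(E)=O(\log T/T)$. So for large $T$, Lemma 10 applies with $t=(1-\epsilon)\log T$. Outside an event of probability $o(1/\log T)$, we get
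$$N_k\ge\min\Big\{\frac T2,\ \frac{2(1-\epsilon)^2\log T}{(\Delta_k+\epsilon)^2}\Big\}.$$
Since $1/N_k\le1$ always, letting $T\to\infty$ and then $\epsilon\to0$ completes the proof. ∎

*Proof of Theorem 8(b).* Put $t=\log(1/\delta)$ and $E=\{\kappa=1\}$. By (12) and Cauchy–Schwarz, the event $\{\kappa\ne1\}$ contributes at most $2\sqrt{K\delta}$ to the absolute bias, uniformly over $\theta\in[u,v]$. So by (1), it suffices to show that for each such $\theta$,
$$t\,\mathbb E_\theta[\mathbf 1_E/N_1]\to y(\theta).\tag{14}$$

We have $\mathbb P_{\mu'}(E)\le\delta$ whenever $\mu'$ has a unique best arm other than arm 1. Fatou's lemma, applied to the likelihoods, extends this to every $\mu'$ with $\mu_1'\le\max_{k\ge2}\mu_k'$.

By (2), the vectors $(N_k/t)_k$ are tight as $\delta\to0$. Let $n$ be a subsequential limit in law. Apply Lemma 10 with arms 1 and $k$ both moved to a rational number $c$. Since $\mathbb P_\theta(E)\to1$, almost surely
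$$n_1(\mu_1-c)^2+n_k(\mu_k-c)^2\ge2\qquad\text{for all }k\ge2\text{ and all rational }c .$$
Taking the infimum over $c$ shows that $n$ satisfies the constraints in (2). By Fatou's lemma, $\mathbb E\sum_kn_k$ is at most the minimum in (2). So $n$ is almost surely a minimizer.

With $y=1/n_1$, that problem reduces to minimizing the strictly convex function
$$\frac1y+\sum_{k\ge2}\frac1{\Delta_k^2/2-y},$$
whose first-order condition is (3). Hence $t\mathbf 1_E/N_1\to y(\theta)$ in probability.

To pass to expectations, apply Lemma 10 with $\epsilon=1/2$ and with arm 1 moved to $\mu_2$. This gives $t\mathbf 1_E/N_1\le\Delta_2^2$ outside an event of probability at most $2\delta^{1/64}$. That event contributes at most $2t\delta^{1/64}\to0$ to the expectation. This proves (14).

Finally, the left side of (3) is strictly increasing in $y$ and strictly decreasing in each $\Delta_k=\theta-\mu_k$. Therefore $y(v)>y(u)$. ∎
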